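\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Prob}{\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nmc}{n_{mc}}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hF}{\widehat F}

\title{Exact and Efficient Randomization Inference for Lee Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the average treatment effect among always-reporters in a randomized experiment with monotone attrition. Chang and Yu (2026) gave a randomization test for it with finite-sample level under the sharp null and uniform asymptotic level under the weak null. Their test optimizes over exponentially many reporting tables, and no optimality theory was available. We construct a test that keeps both guarantees, runs in near-linear time for arbitrary real outcomes, and is asymptotically efficient. We derive the design-based efficiency bound for the problem and show that the test attains it, including when there is no differential attrition. In that case, with Gaussian outcomes, the best possible rate is $\sqrt{\log n/n}$, and the test attains it with the optimal constant.
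\end{abstract}

\section{Introduction}

When treatment affects who reports an outcome, a comparison of reporters across arms does not estimate a causal effect. The usual remedy assumes that treatment moves reporting in one direction only \cite{lee,zr}. The average effect among always-reporters (AR-ATE) is then bounded by trimming the arm with the higher reporting rate.

Chang and Yu \cite{cy} developed randomization inference for this parameter. Their test has finite-sample level when effects are constant. It has uniform asymptotic level when effects are heterogeneous, even if attrition is about equal in the two arms. Two questions remained. The first is computational: with continuous outcomes the test is solved by integer programming, and the reported running times reach 75,000 seconds for 100 units. The second is statistical: how powerful can a test with these guarantees be, and is there a test that reaches the limit?

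We answer both with one new test, which has the following properties.
\begin{enumerate}
\item It has both guarantees, on a larger parameter space (Theorem \ref{t:valid}).
\item It attains the asymptotic power envelope of \emph{all} uniformly valid design-based confidence bounds (Theorems \ref{t:exp} and \ref{t:bound}). The conditions involve no densities and allow zero differential attrition. Finite-sample validity therefore costs nothing to first order.
\item With $\nmc$ Monte Carlo draws it takes $O(n\log n+n\,\nmc)$ operations (Theorem \ref{t:time}).
\end{enumerate}
The envelope is also new. It is governed by a variance that is smaller than Lee's unless the two outcome distributions of the least favorable population differ only by a shift. By comparison, the chi-square tests of \cite{cy} leave a margin at least 37\% wider than necessary at the 5\% level (Proposition \ref{p:cy}).

Section \ref{s:setup} fixes notation, Section \ref{s:proc} defines the test, Section \ref{s:guar} states its guarantees, and Section \ref{s:impl} treats computation. The statistical results are proved in the appendix.

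\subsection{Related Literature}

The framework comes from \cite{cy}, as does the idea of testing outcome balance and count balance jointly. Nolen and Hudgens \cite{nh} obtained exact tests within a principal stratum by conditioning on its size, choosing extreme outcomes, and applying the method of Berger and Boos \cite{bb}. Li, Sheng and Yu \cite{lsy} obtained closed-form worst-case rank tests. Our reduction to trimmed samples follows these papers and the monotonicity argument for bounded nulls in \cite{cdlm}. These tests do not address average effects under heterogeneity. For studentized randomization tests of weak nulls, see \cite{cr,wd}.

Superpopulation inference for trimming bounds is developed in \cite{lee,im,stoye,sem,fsp}, and semiparametrically efficient estimation in \cite{skk}. Those results are asymptotic and concern a population parameter. We use the comonotone variance bound of Aronow, Green and Lee \cite{agl}, and the dual form of a trimmed mean \cite{ru}, which also appears in \cite{skk}. Our critical value is a tube bound of Hotelling's type \cite{naiman}.

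\section{Setup, Dataset and Statistical Framework}\label{s:setup}

\subsection{Notation and Identification}

Unit $i\in\{1,\dots,n\}$ has potential outcomes $y_i(d)\in\mathbb R$ and reporting indicators $r_i(d)\in\{0,1\}$, for $d=0,1$. We call this fixed array a \emph{population}.

\begin{assumption}[Monotonicity]\label{a:mon}
Every unit has $r_i(1)\ge r_i(0)$.
\end{assumption}

The always-reporters are $\A=\{i:r_i(0)=1\}$, and $n_A=|\A|\ge1$. Units with $r_i(1)>r_i(0)$ are if-reporters. The AR-ATE is $\tau=n_A^{-1}\sum_{i\in\A}\{y_i(1)-y_i(0)\}$. Define
\[
F_d(y)=\frac1n\sum_i r_i(d)\one\{y_i(d)\le y\},\qquad Q_d(x)=\inf\{y\in\mathbb R:F_d(y)\ge x\},
\]
and put $\rho_d=F_d(\infty)$ and $\rho=\min(\rho_0,\rho_1)=n_A/n$. Thus $Q_d(x)=-\infty$ for $x\le0$ and $Q_d(x)=\infty$ for $x>\rho_d$. Lee's lower bound on $\tau$ is
\[
\tau^L=\frac1\rho\int_0^\rho\{Q_1(x)-Q_0(x)\}\,dx .
\]
A population is \emph{sorted} if its units can be ordered so that always-reporters come first, if-reporters come next, $y_i(1)$ is nondecreasing over these two groups, and $y_i(0)$ is nondecreasing over $\A$. A sorted population has $\tau=\tau^L$.

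\subsection{Design and Data}

The assignment $D\in\{0,1\}^n$ is uniform among vectors with $n_1$ ones. Put $n_0=n-n_1$ and $p=n_1/n\in(0,1)$. We observe $D_i$, $R_i=r_i(D_i)$, and $Y_i=y_i(D_i)$ when $R_i=1$. Arm $d$ has $m_d$ reporters. The number of treated always-reporters, $K=n_A-m_0$, is unobserved. Let
\[
\hF_d(y)=\frac1{n_d}\sum_{i:D_i=d}R_i\one\{Y_i\le y\}.
\]
Hats on $Q_d$, $\rho_d$ and $\rho=\min(\rho_0,\rho_1)$, and on $H,V,M$ below, mean that $F_d$ is replaced by $\hF_d$.

\subsection{Problem Statement}

For $\tau_0\in\mathbb R$, consider
\[
\mathrm H^s:\ y_i(1)-y_i(0)\le\tau_0\ \text{ for all }i\in\A,\qquad\qquad \mathrm H^w:\ \tau\le\tau_0 .
\]
The first hypothesis contains the sharp null of a constant effect $\tau_0$. We want finite-sample level under $\mathrm H^s$, uniform asymptotic level under $\mathrm H^w$, and the highest possible power. Inverting the test gives a lower confidence bound, and changing the sign of the outcomes gives an upper bound.

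\section{Statistical Procedure}\label{s:proc}

The idea is as follows. A guess $k$ for $K$ can be checked by asking whether $k$ is plausible given $m_0$, and whether outcomes are balanced given $k$. For the second check, the worst case assigns the $k$ smallest treated outcomes to always-reporters. The checks give two normal scores. As $k$ varies, the pair of scores moves along what is nearly a straight line.

A chi-square test rejects when this line misses a disc. An efficient test should reject when it misses a half-plane parallel to it. The slope of the line is unknown, and estimating it would destroy exactness. We therefore trap a nonrandom arc of directions between two arcs computed from the data. The inner arc defines the statistic and the outer arc defines the critical value.

Fix a level $\alpha\in(0,0.15]$ and a pretest level $\beta\in(0,\alpha/2]$. Write $z_\alpha=\Phi^{-1}(1-\alpha)$, and set
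\[
\varepsilon=\frac\beta{12},\quad \ell=\log\frac1\varepsilon,\quad \kappa=\sqrt{\frac\ell2}\Big(\frac1{\sqrt{n_1}}+\frac1{\sqrt{n_0}}\Big),\quad h=2\kappa,\quad J=\lceil \ell/p\rceil .
\]
With $H=(1-p)Q_1+pQ_0$ and $a\ge0$, define
\[
V(a)=\iint_{a<x<x'<\rho-a}\{H(x')-H(x)\}^2dx\,dx',\qquad M(y;a)=\int_a^{\rho-a}\{y-Q_1(x)\}_+dx .
\]
Both are zero when $2a\ge\rho$. The variance of $H$ on $(0,\rho)$ is $V(0)/\rho^2$.

\subsection{The Count Score}

Let $X_k$ be hypergeometric: the number of treated units among $k+m_0$ fixed units. Define $u_k=\Phi^{-1}\{\Prob(X_k>k)\}$ and
\[
\K=\{0\le k\le m_1:\ \Prob(X_k\le k)\ge\varepsilon,\ \Prob(X_k\ge k)\ge\varepsilon\}.
\]

\subsection{The Outcome Score}

For $k,m_0\ge1$, form a list $Y^k$ of length $m_0+k$. It consists of the control outcomes, followed by the $k$ smallest treated outcomes in increasing order, each reduced by $\tau_0$. Let $\Delta_k$ be the mean of its last $k$ entries minus the mean of its first $m_0$ entries.

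Draw independent uniform $m_0$-subsets $C_{1,k},\dots,C_{\nmc,k}$ of $\{1,\dots,m_0+k\}$, using the same draws for every $\tau_0$. The permutation score is $w_k=\Phi^{-1}(1-P_k)$, where
\[
P_k=\frac{1+\#\{b:\sum_{j\in C_{b,k}}Y^k_j\le\sum_{j\le m_0}Y^k_j\}}{1+\nmc}.
\]
The studentized score is
\[
t_k=\min_{a\in\{0,h\}}\frac{\Delta_k}{\nu_k\widehat v_a},\qquad \nu_k^2=\frac1k+\frac1{m_0},\qquad \widehat v_a=\frac{\widehat V(a)^{1/2}}{\hr}.
\]
A ratio with denominator zero is $+\infty$ if $\Delta_k>0$ and $-\infty$ otherwise. The outcome score is
\begin{equation}\label{e:T}
T_k=\begin{cases}t_k,&\text{if }\sup_y\{\hF_0(y)-\hF_1(y+\tau_0)\}>\kappa,\\ \min(t_k,w_k),&\text{otherwise.}\end{cases}
\end{equation}
We set $T_k=-\infty$ if $km_0=0$. The score $w_k$ gives exactness, and $t_k$ protects against heterogeneous effects. In the first case of \eqref{e:T} the data already contradict $\mathrm H^s$, so $w_k$ is not needed.

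\subsection{The Arcs and the Test}

We define three arcs, indexed by $j$. Arcs $j=1,3$ are computed from $(\hF_0,\hF_1)$. Arc $j=2$ is computed from $(F_0,F_1)$ and is used only in proofs.

Let $\bar y_j$ be the $J$th largest outcome in the relevant treated distribution for $j=1,2$, and the largest for $j=3$. It is $-\infty$ if there is no such outcome. Put $q_j^-=Q_1(\rho-jh)$ and $q_j^+=\min\{Q_1(\rho+jh),\bar y_j\}$, and
\[
\lambda_j^\pm=\frac{(1-\rho\pm jh)_+^{1/2}\;M\big(q_j^\pm;(3\mp j)h\big)}{V\big((3\pm j)h\big)^{1/2}} .
\]
Here $0/0$ means $\infty$ for $\lambda_j^+$ and $0$ for $\lambda_j^-$. If $\lambda_j^+>\log\log n$, reset it to $\infty$. Let $\theta_j^\pm=\arctan\lambda_j^\pm\in[0,\pi/2]$.

For $\omega\ge0$, let $c(\omega)>1$ solve
\[
1-\Phi(c)+\frac{\omega}{2\pi}e^{-c^2/2}=\alpha-\beta .
\]
This function is increasing, and $c(0)=z_{\alpha-\beta}$.

\begin{algorithm}\label{alg}
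Compute $\widehat c=c\big((\theta_3^+-\theta_3^-)_+\big)$. Discard $k\in\K$ if
\[
T_k>z_\varepsilon\qquad\text{or}\qquad \max_{\theta_1^-\le\theta\le\theta_1^+}(T_k\cos\theta+u_k\sin\theta)>\widehat c,
\]
where $0\cdot(\pm\infty)=0$. Reject $\tau_0$ if every $k\in\K$ is discarded.
\end{algorithm}

Each $T_k$ is nonincreasing in $\tau_0$, and nothing else in the rule depends on $\tau_0$. The rejected values therefore form a lower half-line, possibly empty or all of $\mathbb R$. The lower confidence bound is $L=\inf\{\tau_0:\tau_0\text{ is not rejected}\}$.

\section{Statistical Guarantees}\label{s:guar}

\subsection{Validity}

Let $\mu_d$ and $\varsigma_d$ be the mean and standard deviation of $y_i(d)$ over $\A$.

\begin{assumption}[Parameter Space]\label{a:class}
For constants $s,r,B>0$, we have $n_A\ge sn$, $r\le p\le1-r$, and $n_A^{-1}\sum_{i\in\A}\{y_i(d)-\mu_d\}^4\le B^4(\varsigma_0+\varsigma_1)^4$ for $d=0,1$.
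\end{assumption}

Let $\Theta_n(s,r,B)$ be the set of populations and designs satisfying Assumptions \ref{a:mon} and \ref{a:class}. It contains the space used in \cite{cy}, which also restricts the correlation of the potential outcomes. The number and outcomes of if-reporters are unrestricted. Call a statistic $L'$ \emph{honest} if, for all $s,r,B$,
\[
\limsup_{n\to\infty}\ \sup_{\Theta_n(s,r,B)}\Prob(L'>\tau)\le\alpha .
\]

\begin{assumption}[Tuning]\label{a:tune}
As $n\to\infty$, $1/\beta=O(\log n)$ and $\log\nmc/\log\log n\to\infty$.
\end{assumption}

One choice is $\beta=\alpha/(5\log n)$ and $\nmc=\lceil\exp\{(\log\log n)^2\}\rceil=n^{o(1)}$.

\begin{theorem}\label{t:valid}
Let Assumption \ref{a:mon} hold.
\begin{enumerate}
\item[(i)] For every $n$ and $\nmc$, Algorithm \ref{alg} rejects a true $\mathrm H^s$ with probability at most $\alpha$.
\item[(ii)] Under Assumption \ref{a:tune}, $L$ is honest. More precisely, the test has asymptotic level $\alpha$ under $\mathrm H^w$, uniformly over $\Theta_n(s,r,B)$.
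\end{enumerate}
\end{theorem}

\subsection{Efficiency}

Stars denote quantities computed from limiting distributions $(F_0^*,F_1^*)$.

\begin{assumption}[Regular Sequence]\label{a:reg}
\leavevmode
\begin{enumerate}
\item[(a)] The ratio $p$ has a limit in $(0,1)$. Each $F_d$ has bounded fourth moment and converges weakly, as a finite measure, to $F_d^*$. Also $0<\rho^*<1$, and neither $Q_d^*$ is constant on $(0,\rho^*)$.
\item[(b)] For some finite $q$, $Q_1(x_n)\to q$ whenever $x_n\to\rho^*$ and $x_n\le\rho_1$.
\end{enumerate}
\end{assumption}

Part (b) rules out a gap in the treated outcomes at the trimming point, which is $q=Q_1^*(\rho^*)$. It allows atoms, and it allows $\rho_1=\rho_0$. Let $\mu$ be the mean of $Q_1^*$, and $v^2$ the variance of $H^*$, on $(0,\rho^*)$. With $p$ at its limit, define
\begin{equation}\label{e:sigma}
\sigma^2=\frac{v^2+(1-\rho^*)(q-\mu)^2}{p(1-p)\rho^*}.
\end{equation}
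Lee's variance $\sigma_L^2$ is \eqref{e:sigma} with $v^2$ replaced by $v_L^2=(1-p)\operatorname{Var}Q_1^*+p\operatorname{Var}Q_0^*$. Hence $\sigma_L^2-\sigma^2=\operatorname{Var}(Q_1^*-Q_0^*)/\rho^*$, with all variances taken on $(0,\rho^*)$.

\begin{theorem}\label{t:exp}
Under Assumptions \ref{a:mon}, \ref{a:tune} and \ref{a:reg}, there are random variables $W_n$ with mean zero and bounded variance such that, for every $\eta>0$,
\[
\Prob\big\{\sqrt n(L-\tau^L)\ge W_n-z_{\alpha-\beta}\,\sigma-\eta\big\}\to1 .
\]
If the populations are sorted, then $W_n\Rightarrow\mathrm N(0,\sigma^2)$.
\end{theorem}

We next show that no honest procedure does better. Fix $F_0^*,F_1^*$ with $\rho_0^*\le\rho_1^*$ and finite fourth moments. Let $p$, $\rho^*$ and $Q_d^*$ be as in Assumption \ref{a:reg}(a). Generate sorted populations from independent uniform variables $U_i$ by
\begin{equation}\label{e:draw}
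r_i(d)=\one\{U_i\le\rho_d^*\},\qquad y_i(d)=Q_d^*(U_i)\ \text{ when }r_i(d)=1 .
\end{equation}
The estimand is still the AR-ATE of the $n$ units drawn. Every way of sampling independent units with these marginals gives the same distribution of the data. We consider two cases.
\begin{enumerate}
\item[(F)] The trimming point $q=Q_1^*(\rho^*)$ is finite. Put $\sigma_n=\sigma$.
\item[(U)] We have $\rho_1^*=\rho_0^*$, the function $x\mapsto Q_1^*(\rho^*-x)$ is slowly varying at $0$, and $q_n=Q_1^*(\rho^*-n^{-1/2})$ satisfies $q_n/\log\log n\to\infty$. Put
\[
\sigma_n^2=\frac{(1-\rho^*)\,q_n^2}{p(1-p)\rho^*}.
\]
\end{enumerate}

\begin{theorem}\label{t:bound}
Let the populations follow \eqref{e:draw}, in case (F) or (U), and let $\delta>0$.
\begin{enumerate}
\item[(i)] Every honest $L'$ satisfies
\[
\limsup_{n\to\infty}\Prob\big(L'>\tau-\delta\sigma_n/\sqrt n\big)\le\Phi(\delta-z_\alpha).
\]
\item[(ii)] Let Assumption \ref{a:tune} hold with $\beta\to0$. If $\rho_1^*>\rho_0^*$, suppose also that $Q_1^*$ is continuous at $\rho^*$. Then
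\[
\lim_{n\to\infty}\Prob\big(L>\tau-\delta\sigma_n/\sqrt n\big)=\Phi(\delta-z_\alpha).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) does not require $L'$ to be exact or quickly computable. It also holds if honesty is required only on the smaller space of \cite{cy}, with any nonpositive lower bound on the correlation.
\end{remark}

\begin{remark}
When $\rho_1^*=\rho_0^*$, the populations \eqref{e:draw} contain no if-reporters. An honest bound must still pay for the second term in \eqref{e:sigma}, because order $\sqrt n$ if-reporters cannot be ruled out. Case (U) covers Gaussian, exponential and lognormal outcomes. For standard Gaussian outcomes $q_n\sim\sqrt{\log n}$, so the optimal rate is $\sqrt{\log n/n}$.
\end{remark}

\begin{remark}
We do not claim optimality when the trimming point lies at a gap, when $\rho^*=1$, or when $\rho_1^*=\rho_0^*$ and the upper tail is unbounded but outside case (U). Theorem \ref{t:valid} covers all these cases.
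\end{remark}

\subsection{Two-Sided Intervals and a Comparison}

Imbens and Manski \cite{im} observed that one-sided critical values suffice when the identified set is wide. This can be achieved without losing exactness. Let $L(\alpha')$ and $L^\uparrow(\alpha')$ be our lower and upper bounds at level $\alpha'$. Take $\beta\le\alpha/5$, $\alpha'=\alpha-\beta$ and $\zeta=\sqrt\kappa$, and define
\[
\widehat b^\pm=\int_\zeta^{1-\zeta}\{\hQ_1(\hr_1x\pm h)-\hQ_0(\hr_0x\mp h)\}\,dx,
\]
\[
I_1=[L(\alpha'/2),L^\uparrow(\alpha'/2)],\qquad I_2=[\min\{L(\alpha'),\widehat b^-\},\max\{L^\uparrow(\alpha'),\widehat b^+\}].
\]
Report $I=I_1$ if $\zeta\ge1/2$ or $\hr_1-\hr_0\le\zeta-\kappa$. Otherwise report $I=I_2$ if $\hr_1-\hr_0>\zeta+\kappa$, and the convex hull of $I_1\cup I_2$ in the remaining case.

\begin{corollary}\label{c:two}
The interval $I$ covers $\tau$ with probability at least $1-\alpha$ for every $n$ if effects are constant on $\A$. Under Assumption \ref{a:tune} it has asymptotic coverage at least $1-\alpha$, uniformly over $\Theta_n(s,r,B)$. Suppose in addition that $\rho_1^*>\rho_0^*$ and that Assumption \ref{a:reg} holds for both signs of the outcomes. Then the lower endpoint of $I$ satisfies Theorem \ref{t:exp} with $z_{\alpha-2\beta}$, and the upper endpoint satisfies its mirror image.
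\end{corollary}

Each endpoint of a uniformly valid $1-\alpha$ interval is an honest bound. So when $\beta\to0$, both ends of $I$ are efficient in the sense of Theorem \ref{t:bound}.

\begin{proposition}\label{p:cy}
Let Assumptions \ref{a:mon} and \ref{a:reg} hold with $\rho_1^*>\rho_0^*$. Consider Algorithm 1 of \cite{cy} with either chi-square statistic and a fixed pretest level $\beta'\ge0$, applied after subtracting $\tau_0$ from the treated outcomes. Suppose $0<x<z_{\beta'}$ and $1-\Phi(x)+e^{-x^2/2}/2>\alpha$. Then, with probability tending to one, it does not reject $\tau_0=\tau^L+(W_n-x\sigma_L)/\sqrt n$.
\end{proposition}

For $\alpha=0.05$ and $\beta'\le0.01$, the margin of that test is thus at least $2.26\,\sigma_L/\sqrt n$. The margin of $I$ is $1.645\,\sigma/\sqrt n$.

\section{Implementation}\label{s:impl}

We count arithmetic operations, comparisons, random draws, and evaluations of standard functions and of $c(\cdot)$ as unit cost.

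\begin{theorem}\label{t:time}
For any real outcomes, Algorithm \ref{alg} takes $O(n\log n+n\,\nmc)$ operations.
\end{theorem}

\begin{proof}
Sort the outcomes. The functions $\hF_d$, $\hQ_d$ and $\widehat H$ have $O(n)$ steps. Hence the arcs, the $\widehat v_a$, the supremum in \eqref{e:T} and all $\Delta_k$ cost $O(n)$.

In a random ordering of the units, let $\Gamma_j$ count the treated units before the $j$th control, with $\Gamma_0=0$ and $\Gamma_{n_0+1}=n_1$. Then $\Prob(X_k\le k)=\Prob(\Gamma_{m_0}\le k)$ and $\Prob(X_k\ge k)=\Prob(\Gamma_{m_0+1}\ge k)$. These two negative hypergeometric laws are tabulated in $O(n)$ steps by their product recursions.

Generate the subsets by reservoir sampling \cite{vitter}. Start from $C_{b,0}=\{1,\dots,m_0\}$. At step $k$, with probability $m_0/(m_0+k)$, replace a uniformly chosen member by $m_0+k$. Each $C_{b,k}$ is uniform. Since $Y^k$ extends $Y^{k-1}$, the subset sum is updated in constant time. Finally, the maximum of a sinusoid over an arc is explicit.
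\end{proof}

The bound $L$ can be found by bisection in $\tau_0$. One should take $\nmc>1/\varepsilon$, so that $w_k$ can exceed $z_\varepsilon$.

The constants defining the arcs are conservative, and we report no simulations. Unless $n$ is in the tens of thousands, the outer arc will usually be all of $[0,\pi/2]$. For $\alpha-\beta=0.05$ this gives $\widehat c\approx2.06$, its largest possible value, against the limit $1.645$. Theorem \ref{t:valid} also holds, with the same proof, if all three arcs are replaced by one arc chosen before assignment.

\appendix
\section{Proofs}

Section \ref{ap:arc} treats the arcs, and Section \ref{ap:valid} deduces validity. Section \ref{ap:score} approximates the scores. The remaining sections prove the efficiency results.

\subsection{Notation and Cited Results}

The letter $C$ denotes a constant that may change from line to line, and $\|\cdot\|$ is the supremum norm. We use three standard results.
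\begin{enumerate}
\item[(R1)] The empirical distribution function of $m$ independent uniform variables deviates from its mean by more than $x$ in supremum norm with probability at most $2e^{-2mx^2}$ \cite{massart}.
\item[(R2)] Draw $k$ of $N$ numbers without replacement. If the numbers have standard deviation $S$ and third absolute central moment $\gamma_3$, the standardized sum is within $C\gamma_3S^{-3}\{k(N-k)/N\}^{-1/2}$ of $\mathrm N(0,1)$ in Kolmogorov distance \cite{hoglund}.
\item[(R3)] A sum of $m$ draws from $[0,1]$, independent or without replacement, exceeds its mean by $x$ or more with probability at most $e^{-2x^2/m}$. The same holds for the lower tail \cite{hoeffding}.
\end{enumerate}

\subsection{Properties of the Arcs}\label{ap:arc}

\begin{lemma}\label{l:E}
There is an event $\mathcal E$ with $\Prob(\mathcal E)\ge1-9\varepsilon$ on which
\begin{gather}
\|\hF_1-F_1\|\le(1-p)\kappa,\qquad\|\hF_0-F_0\|\le p\kappa,\qquad K/n_1\ge\hr_0-\kappa,\label{e:dkw}\\
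\theta_3^-\le\theta_2^-\le\theta_1^-,\qquad\theta_1^+\le\theta_2^+\le\theta_3^+ .\label{e:nest}
\end{gather}
\end{lemma}

\begin{proof}
Fix $d$, and order the units by $y_i(d)$ with nonreporters last. The treated positions are distributed as the ranks of the first of two independent uniform samples of sizes $n_1$ and $n_0$. By (R1), the distribution functions of the reported $y_i(d)$ in the two arms differ by at most $\kappa$, except with probability $4\varepsilon$. Their average with weights $p$ and $1-p$ is $F_d$. This gives the first two inequalities in \eqref{e:dkw}. The third follows from $pK/n_1+(1-p)\hr_0=\rho$.

We always have $\bar y_1\le\bar y_2$. If $\bar y_2>-\infty$, then $\bar y_2\le\bar y_3$ unless the $J$ units with the largest reported $y_i(1)$ are all controls. That has probability at most $(1-p)^J\le\varepsilon$. Let $\mathcal E$ be the event that \eqref{e:dkw} holds and $\bar y_2\le\bar y_3$.

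On $\mathcal E$ we have $|\hr-\rho|\le\kappa$ and $\hQ_d(x-\kappa)\le Q_d(x)\le\hQ_d(x+\kappa)$. Hence $q_j^+$ is nondecreasing in $j$ and $q_j^-$ is nonincreasing in $j$. The factors $(1-\rho\pm jh)_+$ are ordered in the same way.

For $a+h<x<x'<\rho-a-h$, we have $0\le H(x')-H(x)\le\widehat H(x'+\kappa)-\widehat H(x-\kappa)$, and the shifted arguments lie in $(a,\hr-a)$. So $V(a+h)\le\widehat V(a)$. Similarly $M(y;a+h)\le\widehat M(y;a)$. Both inequalities also hold with the roles of sample and population exchanged.

Thus the numerator of $\lambda_j^+$ is nondecreasing in $j$ and its denominator is nonincreasing. The reverse holds for $\lambda_j^-$. The conventions for $0/0$ and the reset to $\infty$ preserve these orderings, which proves \eqref{e:nest}.
\end{proof}

Taking $\varepsilon$ fixed in this argument also shows that $\|\hF_d-F_d\|=O_P(n^{-1/2})$ when $p$ is bounded away from $0$ and $1$.

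\begin{lemma}\label{l:tube}
Let $Z_1,Z_2$ be independent standard normal variables. For $0\le\gamma\le1\le c$ and $0\le a\le b\le\pi/2$,
\[
\Prob\Big\{\max_{a\le\theta\le b}(\gamma Z_1\cos\theta+Z_2\sin\theta)>c\Big\}\le1-\Phi(c)+\frac{b-a}{2\pi}e^{-c^2/2}.
\]
\end{lemma}

\begin{proof}
The case $\gamma=0$ is immediate. Otherwise, let the vector $(\gamma\cos\theta,\sin\theta)$ have length $l(\theta)$ and polar angle $\phi(\theta)$. Then $l$ is nondecreasing, $\gamma\le l\le1$, and $\phi'=\gamma/l^2\le1/l$. The event is a union of open half-planes $G_\theta$, where $G_\theta$ has direction $\phi(\theta)$ and distance $c/l(\theta)$ from the origin.

For $\theta<\theta'$, the half-plane $G_{\theta'}$ contains the rotation of $G_\theta$ through the angle $\phi(\theta')-\phi(\theta)$. So $G_\theta\setminus G_{\theta'}$ meets each circle about the origin in at most that angle, and it meets no circle of radius below $c/l(\theta)$. Its probability is therefore at most $\{\phi(\theta')-\phi(\theta)\}e^{-c^2/2l(\theta)^2}/2\pi$.

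Summing over ever finer partitions of $[a,b]$ bounds the probability of the union by
\[
\Prob(G_b)+\frac1{2\pi}\int_a^b l(\theta)^{-1}e^{-c^2/2l(\theta)^2}d\theta .
\]
Since $l\le1\le c$, the integrand is at most $e^{-c^2/2}$, and $\Prob(G_b)\le1-\Phi(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:valid}}\label{ap:valid}

Let $\xi$ be an independent uniform variable, and define
\[
Z_2=\Phi^{-1}\{\Prob(X_k>k)+\xi\,\Prob(X_k=k)\}\big|_{k=K}.
\]
Because $K+m_0=n_A$, the hypergeometric law in this formula is the law of $K$. So $Z_2$ is standard normal. Moreover $u_K\le Z_2$, and $K\notin\K$ implies $|Z_2|>z_\varepsilon$.

Let $Z$ be any real random variable. By \eqref{e:nest}, on $\mathcal E\cap\{T_K\le Z\}$ a rejection implies that
\begin{equation}\label{e:master}
|Z_2|>z_\varepsilon,\quad\text{or}\quad Z>z_\varepsilon,\quad\text{or}\quad\max_{\theta_2^-\le\theta\le\theta_2^+}(Z\cos\theta+Z_2\sin\theta)>c(\theta_2^+-\theta_2^-).
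\end{equation}
The arc in \eqref{e:master} is nonrandom. If it is empty, the third event is omitted.

\paragraph{Part (i).}
Under $\mathrm H^s$ we have $F_0(y)\le F_1(y+\tau_0)$ for all $y$. So on $\mathcal E$ the first case of \eqref{e:T} does not occur.

Condition on $K$, and suppose $Km_0>0$. List the values $y_i(0)$ of the control always-reporters as in $Y^K$, followed by those of the treated always-reporters in increasing order. Call this list $Y^\circ$. Under $\mathrm H^s$ we have $Y^K_j\le Y^\circ_j$ for every $j$, with equality for $j\le m_0$. Hence $P_K\ge P^\circ$, where $P^\circ$ is computed from $Y^\circ$ with the same subsets.

Given $K$, the control always-reporters form a uniform $m_0$-subset of $\A$. So the $\nmc+1$ sums compared in $P^\circ$ are independent and identically distributed. Randomizing the rank of the observed sum gives a variable $P'\le P^\circ$ that is uniform given $(K,\xi)$. Put $Z=\Phi^{-1}(1-P')$, so that $w_K\le Z$. If $Km_0=0$, let $Z$ be an independent standard normal variable.

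Then $Z$ and $Z_2$ are independent standard normal variables, and $T_K\le Z$ on $\mathcal E$. By \eqref{e:master} and Lemma \ref{l:tube}, the rejection probability is at most $9\varepsilon+3\varepsilon+\alpha-\beta=\alpha$.

\paragraph{Part (ii).}
By monotonicity it suffices to take $\tau_0=\tau$ and to bound the rejection probability along an arbitrary sequence in $\Theta_n(s,r,B)$. We may pass to subsequences. If $\varsigma_0+\varsigma_1=0$, part (i) applies. Otherwise, since the procedure is equivariant, assume $\mu_0=\mu_1=0$ and $\varsigma_0+\varsigma_1=1$.

Assume that $p,\rho,\beta$ and $\theta_2^\pm$ converge. Assume also that the distribution of $(y_i(1),y_i(0))$ over $\A$ converges to that of a pair $(Y^1,Y^0)$. Second moments converge too, since fourth moments are bounded. Let $v^2>0$ be the variance of $(1-p)Y^1+pY^0$ under the comonotone coupling of these marginals. That coupling maximizes the covariance, so the actual variance is $\gamma^2v^2$ with $\gamma\le1$.

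The difference in means among the true always-reporters is
\[
\Delta^\A=\sum_{i\in\A}D_i\{y_i(1)/K+y_i(0)/m_0\}.
\]
Put $Z_n=\Delta^\A/(\nu_Kv)$, and note that $K/n_A-p\to0$ in probability. Condition on $K$ and apply (R2), or Chebyshev's inequality if $\gamma=0$. This gives $(Z_n,Z_2)\Rightarrow(\gamma Z_1,Z_2)$, with $Z_1$ an independent standard normal variable.

We claim that, for every $\eta>0$,
\begin{equation}\label{e:dom}
\Prob(\mathcal E\cap\{t_K>Z_n+\eta\})\to0 .
\end{equation}
Let $\Pi=\sqrt n(\Delta^\A-\Delta_K)\ge0$. Define $\widetilde Q$ like $\hQ_1$, but using only the treated always-reporters. On $(0,K/n_1]$ we have
\[
\widetilde Q\ge\hQ_1,\qquad\int(\widetilde Q-\hQ_1)\le\Pi/\sqrt n,\qquad\int\widetilde Q^4\le C .
\]
On $\mathcal E$, every $x\in(h,\hr-h)$ satisfies $x+\kappa\le K/n_1$. Monotonicity and H\"older's inequality give
\[
\widetilde Q(x)\le\frac1\kappa\int_x^{x+\kappa}\widetilde Q\le C\kappa^{-1/4},\qquad
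\hQ_1(x)\ge\frac1h\int_0^h\hQ_1\ge-C\kappa^{-1/4}-\frac{\Pi}{h\sqrt n}.
\]
Since $\kappa\ge n^{-1/2}$, it follows that
\[
\int_h^{\hr-h}(\widetilde Q-\hQ_1)^2\le C(n^{1/8}+\Pi)\,\Pi/\sqrt n\le Cn^{-3/8}(1+\Pi)^2 .
\]

If $\hQ_1$ is replaced by $\widetilde Q$, then $\widehat v_h$ converges in probability to $v$. Indeed, $h\to0$, the empirical distributions of the always-reporters in each arm converge, and fourth moments are bounded. Moreover, $\widehat V(h)^{1/2}$ is a seminorm of $\widehat H$ dominated by the $L^2(h,\hr-h)$ norm. So there are constants $\eta_n\to0$ such that
\[
|\widehat v_h/v-1|\le\eta_n(1+\Pi)
\]
on $\mathcal E$, outside an event of vanishing probability. Now
\[
t_K\le\Big(Z_n-\frac{\Pi}{\sqrt n\,\nu_Kv}\Big)\frac v{\widehat v_h},
\]
and $\sqrt n\,\nu_K$ has a positive finite limit. Where $\Pi\le\eta_n^{-1/2}$, the right side is at most $Z_n+o_P(1)$. Where $\Pi>\eta_n^{-1/2}$, it is at most $-C^{-1}\Pi/\{1+\eta_n(1+\Pi)\}$ outside an event of vanishing probability, and this tends to $-\infty$. This proves \eqref{e:dom}.

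Since $T_K\le t_K$, we may apply \eqref{e:master} with $Z=Z_n+\eta$. Let $n\to\infty$ and then $\eta\to0$. The bound in Lemma \ref{l:tube} is continuous in $c$, so the limit superior of the rejection probability is at most the limit of $12\varepsilon+\alpha-\beta$. This equals $\alpha$. \qed

\subsection{Approximating the Scores}\label{ap:score}

Assume Assumptions \ref{a:tune} and \ref{a:reg}(a), so that $\ell=O(\log\log n)$. Call a quantity \emph{negligible} if it is $O_P((\log n)^{-a})$ for every $a$, uniformly in $k$. Write $\doteq$ for equality up to a negligible error. Negligible quantities remain so after multiplication by powers of $\log n$. They include $\kappa^a$ for $a>0$, and $(\log n/\nmc)^{1/2}$.

Since $\int_0^{\hr_d}\hQ_d^4\le C$, every $G\subset(0,\hr_d)$ of measure $O_P(\kappa)$ satisfies
\begin{equation}\label{e:small}
\int_G|\hQ_d|=O_P(\kappa^{3/4}),\qquad\int_G\hQ_d^2=O_P(\kappa^{1/2}).
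\end{equation}
Let $\widehat k=n_1\hr_0$. Let $S_k$ be the standard deviation of the list $Y^k$, with divisor $m_0+k-1$.

\begin{lemma}\label{l:score}
\leavevmode
\begin{enumerate}
\item[(i)] Every $k\in\K$ has $|k-\widehat k|\le C\sqrt{n\ell}$. Uniformly over any range of this form,
\[
u_k\doteq-(k-\widehat k)\sqrt{\frac{1-p}{np\hr_0(1-\hr_0)}},\qquad\frac1{n\nu_k^2}\doteq p(1-p)\hr_0 .
\]
\item[(ii)] Let $\tau_0=O_P(1)$ and $a_k$ be determined by the population and $D$. Suppose $\max_{\K}|a_k|\le C\sqrt\ell$ with probability tending to one. Then, for all $k\in\K$ with $\Delta_k\ge a_k\nu_kS_k$, the score $w_k$ is at least $a_k$ minus a negligible error.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k-\mathrm EX_k=(1-p)(k-\widehat k)$, so (R3) gives the range. In that range $(k+m_0)/n\doteq\hr_0$. This gives the formula for $\nu_k$, and also $\operatorname{Var}(X_k)/n\doteq p(1-p)\hr_0(1-\hr_0)$. By (R2), the normal approximation to $X_k$ has error $O_P(n^{-1/2})$. On $[-C\sqrt\ell,C\sqrt\ell]$ the normal density is bounded below by a negative power of $\log n$. So applying $\Phi^{-1}$ keeps errors negligible, which proves (i).

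For (ii), the permutation distribution of the difference in means has mean zero and variance $\nu_k^2S_k^2$. The lists have fourth moments that are $O_P(1)$. They contain the control outcomes, so $S_k$ is bounded away from zero in probability. By (R2), the exact permutation $p$-value is at most $1-\Phi(a_k)+O_P(n^{-1/2})$. By (R3) and a union bound over $k$, $P_k$ differs from it by $O_P((\log n/\nmc)^{1/2})$. Apply $\Phi^{-1}$ as before.
\end{proof}

\subsection{Proof of Theorem \ref{t:exp}}

\paragraph{Step 1: the arcs.}
Let $\widehat q=\min\{\hQ_1(\hr),\bar y_1\}$. Each of $\widehat q$, $q_1^\pm$ and $q_3^\pm$ has the form $\hQ_1(x)$, where $x\le\hr_1$ and $x\to\rho^*$ in probability. With $e=\|\hF_1-F_1\|$, such a value lies between $Q_1(x-e)$ and $Q_1(\min\{x+e,\rho_1\})$. By Assumption \ref{a:reg}(b), all five converge in probability to $q$.

Together with \eqref{e:small}, this shows that $\widehat v_0\to v$ and that $\lambda_1^\pm,\lambda_3^\pm\to(1-\rho^*)^{1/2}(q-\mu)/v$ in probability. Therefore $\widehat c-z_{\alpha-\beta}\to0$ in probability.

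Define $\widehat g(y)=n_1^{-1}\sum_iD_iR_i(y-Y_i)_+$, so that $\widehat g(\widehat q)=\widehat M(\widehat q;0)$. For large $n$ we have $q_1^-\le\widehat q\le q_1^+$. Hence the inner arc contains the angle $\widehat\theta$ given by
\[
\tan\widehat\theta=\frac{(1-\hr)^{1/2}\widehat M(\widehat q;3h)}{\widehat V(3h)^{1/2}}\doteq\frac{(1-\hr_0)^{1/2}\,\widehat g(\widehat q)}{\hr_0\widehat v_0}.
\]
The approximation uses \eqref{e:small} and $\hr_0-\hr=O_P(n^{-1/2})$.

\paragraph{Step 2: the estimator.}
Let $\overline Y_0$ be the mean control outcome. Put
\[
\widehat\tau(y)=y-\widehat g(y)/\hr_0-\overline Y_0,\qquad\widehat\tau=\widehat\tau(\widehat q),\qquad q^\circ=Q_1(\rho).
\]
The right derivative of $\widehat\tau(y)$ is $1-\hF_1(y)/\hr_0$. For $y$ strictly between $\widehat q$ and $q^\circ$, the definitions of these quantiles give $\hF_1(y)=\rho+O_P(n^{-1/2})$ uniformly. Since $\widehat q-q^\circ\to0$ in probability, $\widehat\tau=\widehat\tau(q^\circ)+o_P(n^{-1/2})$.

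Define $f_i(0)=r_i(0)\{q^\circ-\tau^L-y_i(0)\}$ and $f_i(1)=r_i(1)\{q^\circ-y_i(1)\}_+$. These have equal population means, and
\[
\hr_0\{\widehat\tau(q^\circ)-\tau^L\}=\frac1{n_0}\sum_i(1-D_i)f_i(0)-\frac1{n_1}\sum_iD_if_i(1).
\]
Let $W_n$ be $\sqrt n/\rho$ times the right side. It has mean zero, and $\sqrt n(\widehat\tau-\tau^L)=W_n+o_P(1)$. Its variance is the population variance of $pf_i(0)+(1-p)f_i(1)$ divided by $p(1-p)\rho^2$, which is bounded.

In a sorted population this combination equals $\{q^\circ-H(i/n)-p\tau^L\}\one\{i\le n_A\}$. Its variance tends to $\rho^*v^2+\rho^*(1-\rho^*)(q-\mu)^2$. So (R2) gives $W_n\Rightarrow\mathrm N(0,\sigma^2)$.

It remains to show that $\tau_0=\widehat\tau-(z_{\alpha-\beta}\sigma+\eta)/\sqrt n$ is rejected with probability tending to one.

\paragraph{Step 3: the studentized score.}
Summing $Y_i\ge\widehat q-(\widehat q-Y_i)_+$ over the $k$ smallest treated outcomes gives
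\begin{equation}\label{e:dual}
\Delta_k\ge\Lambda_k:=\widehat\tau-\tau_0+\frac{\widehat g(\widehat q)}{\hr_0}\cdot\frac{k-\widehat k}k .
\end{equation}
Put $a_k=\Lambda_k/(\nu_k\widehat v_0)$. By Lemma \ref{l:score}(i) and Step 1,
\begin{equation}\label{e:line}
a_k\doteq\frac{\{np(1-p)\hr_0\}^{1/2}(\widehat\tau-\tau_0)}{\widehat v_0}-u_k\tan\widehat\theta .
\end{equation}
So $\max_\K|a_k|\le C\sqrt\ell$ with probability tending to one. Also, uniformly on $\K$,
\begin{equation}\label{e:proj}
a_k\cos\widehat\theta+u_k\sin\widehat\theta=z_{\alpha-\beta}+\eta/\sigma+o_P(1).
\end{equation}
Since $\widehat v_h\doteq\widehat v_0$, we have $t_k\ge a_k-o_P(1)$.

\paragraph{Step 4: the permutation score.}
Suppose the second case of \eqref{e:T} occurs. Then $\hQ_1(x-\kappa)-\tau_0\le\hQ_0(x)$ on $(\kappa,\hr)$.

Let $f=\hQ_1-\tau_0-\hQ_0$ on $(0,\hr)$. For $x>\kappa$ we have $f_+(x)\le\hQ_1(x)-\hQ_1(x-\kappa)$. The integral of this difference telescopes, so \eqref{e:small} gives $\int f_+=O_P(\kappa^{3/4})$. The inequality used for \eqref{e:dual} also gives
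\[
\int f\ge\hr_0(\widehat\tau-\tau_0)-O_P(\kappa^{3/4}).
\]
Hence $\int|f|=O_P(\kappa^{3/4})$, and $\int f^2\le(\int|f|)^{2/3}(\int f^4)^{1/3}$ is negligible.

By this and \eqref{e:small}, the two parts of $Y^k$ and the function $\widehat H-(1-p)\tau_0$ on $(0,\hr)$ have the same mean and variance up to negligible errors. So $S_k\doteq\widehat v_0$, and Lemma \ref{l:score}(ii) gives $w_k\ge a_k-o_P(1)$.

In either case of \eqref{e:T}, then, $T_k\ge a_k-o_P(1)$ uniformly on $\K$. By \eqref{e:proj} and Step 1, every $k\in\K$ is discarded with probability tending to one. \qed

\subsection{Proof of Theorem \ref{t:bound}}

\paragraph{Part (i).}
In this part we drop the stars from $Q_d^*$, $H^*$, $\rho_d^*$ and $\rho^*$. Let $g$ be bounded on $(0,1)$, with $\int_0^1g=0$ and $\int_0^\rho g<0$. For large $n$, define distribution functions
\[
\Psi_1(x)=x-\frac{1-p}{\sqrt n}\int_0^xg,\qquad\Psi_0(x)=x+\frac p{\sqrt n}\int_0^xg .
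\]
Let $\Prob_g$ be the law obtained by using $U_i^d=\Psi_d^{-1}(U_i)$ in place of $U_i$ for arm $d$ in \eqref{e:draw}. Write $\Prob_0$ for the original law.

Assumption \ref{a:mon} holds under $\Prob_g$, because $\Psi_0(\rho)<\Psi_1(\rho)$. The densities of the $U_i^d$ tend uniformly to one. By the law of large numbers, the populations lie in a fixed $\Theta_n(s,r,B)$ with probability tending to one. Their potential outcomes on $\A$ are comonotone, so they also satisfy the correlation condition of \cite{cy}. Honesty gives $\limsup\Prob_g(L'>\tau)\le\alpha$.

The data are a function of $D$ and the variables $U_i^{D_i}$. Given $D$, these variables are independent, with density $1-(1-p)g/\sqrt n$ for treated units and $1+pg/\sqrt n$ for controls. The log likelihood ratio is asymptotically normal with variance $d_g^2=\lim p(1-p)\int g^2$. By the Neyman--Pearson lemma, any events $G_n$ determined by these variables and auxiliary randomness satisfy
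\begin{equation}\label{e:np}
\limsup\Prob_g(G_n)\le\alpha\quad\Longrightarrow\quad\limsup\Prob_0(G_n)\le\Phi(d_g-z_\alpha).
\end{equation}

Next we show that these variables determine $\tau$ up to a shift that depends on $g$. Define
\[
\tau^*=\frac1\rho\int_0^\rho(Q_1-Q_0),\qquad\psi=(Q_1-Q_0-\tau^*)\one_{(0,\rho]},\qquad N_n=\frac1{\sqrt n}\sum_i\psi(U_i^{D_i}).
\]
Since the arm sizes are $pn$ and $(1-p)n$, the variable $N_n$ has mean zero given $D$ under both laws.

Under $\Prob_g$, write $r_i(0)\{y_i(1)-y_i(0)-\tau^*\}=\psi_n(U_i)$. For any $f\in L^2(0,1)$ we have $f\circ\Psi_d^{-1}\to f$ in $L^2$. This is clear for uniformly continuous $f$, and it extends by approximation because the densities are bounded. Thus $\psi_n$ and $\psi\circ\Psi_d^{-1}$ both tend to $\psi$ in $L^2$. The variance of $n^{-1/2}\sum_i\psi_n(U_i)-N_n$ therefore tends to zero. With $e_n=\sqrt n\int\psi_n$, we obtain
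\begin{equation}\label{e:shift}
\sqrt n(\tau-\tau^*)=\begin{cases}N_n/\rho+o_P(1)&\text{under }\Prob_0,\\(N_n+e_n)/\rho+o_P(1+|e_n|)&\text{under }\Prob_g .\end{cases}
\end{equation}

To compute $e_n$, let $x_n=\Psi_1^{-1}(\Psi_0(\rho))$, so that $0<\rho-x_n=O(n^{-1/2})$. Then
\[
\int\psi_n=\int_0^{x_n}Q_1\,d\Psi_1-\int_0^\rho(Q_0+\tau^*)\,d\Psi_0 .
\]
The interval $(x_n,\rho)$ has $\Psi_1$-mass $-n^{-1/2}\int_0^\rho g$. Let $\widetilde q_n$ be the $\Psi_1$-average of $Q_1$ over it. Then
\[
e_n=\int_0^\rho(\widetilde q_n-H-p\tau^*)\,g,\qquad Q_1(x_n)\le\widetilde q_n\le Q_1(\rho).
\]

Suppose that $\liminf\{-e_n/(\rho\sigma_n)\}>\delta'>\delta$. Let
\[
G_n=\{\sqrt n(L'-\tau^*)>N_n/\rho-\delta'\sigma_n\}.
\]
By \eqref{e:shift}, outside events of vanishing probability, $G_n$ implies $L'>\tau$ under $\Prob_g$. Likewise, $L'>\tau-\delta\sigma_n/\sqrt n$ implies $G_n$ under $\Prob_0$. So \eqref{e:np} bounds the limit superior in the theorem by $\Phi(d_g-z_\alpha)$. It remains to find such $g$ with $d_g$ arbitrarily close to $\delta$.

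In case (F), left continuity of $Q_1$ gives $\widetilde q_n\to q$. So $e_n\to\int\chi g$, where $\chi=(q-H-p\tau^*)\one_{(0,\rho]}$ with $p$ at its limit. We have
\[
\int\chi=\rho(q-\mu)>0,\qquad\operatorname{Var}\chi=p(1-p)\rho^2\sigma^2 .
\]
Let $\chi_m$ be $\chi$ clipped to $[-m,m]$, and take $g=-a(\chi_m-\int\chi_m)$ with $a>0$. For large $m$, $\int_0^\rho g=-a(1-\rho)\int\chi_m<0$. As $m\to\infty$, both $-\int\chi g/(\rho\sigma)$ and $d_g$ tend to $ap(1-p)\rho\sigma$. Choose $a$ so that this is slightly above $\delta$.

In case (U), take $g=-a(\one_{(0,\rho]}-\rho)$. Slow variation gives $\widetilde q_n\ge\{1+o(1)\}q_n$. Hence
\[
-e_n/\rho\ge\{1+o(1)\}\,a(1-\rho)q_n=\{1+o(1)\}\,d_g\sigma_n .
\]
Choose $a$ so that $d_g$ is slightly above $\delta$.

\paragraph{Part (ii).}
The upper bound follows from part (i) and Theorem \ref{t:valid}. In case (F), the populations are sorted and almost surely satisfy Assumption \ref{a:reg}. Theorem \ref{t:exp} and dominated convergence then give the lower bound.

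In case (U), Assumption \ref{a:reg}(a) holds almost surely, and $K=m_1$. We have $q_3^-\to\infty$ in probability while $\widehat V(0)$ stays bounded. So $\theta_3^-\to\pi/2$ and $\widehat c\to z_\alpha$ in probability. Also
\[
q_1^+\ge Q_1^*(\rho^*-O_P(n^{-1/2}))=\{1+o_P(1)\}q_n .
\]
Hence $\theta_1^+=\pi/2$ with probability tending to one. On that event every $k\in\K$ with $u_k>\widehat c$ is discarded.

Consider the remaining $k\in\K$. Since $K-\widehat k=O_P(\sqrt n)$, Lemma \ref{l:score}(i) shows that $u_K\Rightarrow\mathrm N(0,1)$ and that
\[
0\le K-k\le\{z_\alpha-u_K+o_P(1)\}\{np\rho^*(1-\rho^*)/(1-p)\}^{1/2}.
\]
The $K-k$ largest treated outcomes sum to at most $(K-k)q_n+\sum_iD_iR_i(Y_i-q_n)_+$. The last sum has mean
\[
n_1\int_0^{n^{-1/2}}\{Q_1^*(\rho^*-x)-q_n\}\,dx=o(\sqrt n\,q_n),
\]
by Karamata's theorem \cite{bgt}. The untrimmed difference in means is $\tau+O_P(n^{-1/2})$, and $k/n\to p\rho^*$. Therefore
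\[
\Delta_k\ge\tau-\tau_0-\{z_\alpha-u_K+o_P(1)\}\sigma_n/\sqrt n .
\]

Take $\tau_0=\tau-(z_\alpha-u_K+\eta)\sigma_n/\sqrt n$ with $\eta>0$. Then $\sqrt n\,\Delta_k\ge\{\eta-o_P(1)\}\sigma_n$. The quantities $\sqrt n\,\nu_k$, $\widehat v_a$ and $S_k$ are $O_P(1)$, and $\sigma_n/\sqrt\ell\to\infty$. So $t_k>z_\varepsilon$, and Lemma \ref{l:score}(ii) with $a_k=z_\varepsilon+1$ gives $w_k>z_\varepsilon$, for all these $k$ with probability tending to one. Hence $\tau_0$ is rejected with probability tending to one, and
\[
\liminf\Prob(L>\tau-\delta\sigma_n/\sqrt n)\ge\Phi(\delta-z_\alpha-\eta).
\]
Let $\eta\to0$. \qed

\subsection{Proofs of Corollary \ref{c:two} and Proposition \ref{p:cy}}

\begin{proof}[Proof of Corollary \ref{c:two}]
If $\zeta\ge1/2$, apply Theorem \ref{t:valid} and a union bound. Otherwise define the nonrandom number $b=\int_\zeta^{1-\zeta}\{Q_1(\rho_1x)-Q_0(\rho_0x)\}dx$. On $\mathcal E$ we have $\widehat b^-\le b\le\widehat b^+$, and $\hr_1-\hr_0$ is within $\kappa$ of $\rho_1-\rho_0$.

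If $\rho_1-\rho_0\le\zeta$, then $I\supset I_1$ on $\mathcal E$, and the error of $I_1$ is at most $\alpha'$. If $\rho_1-\rho_0>\zeta$, then $I\supset I_2$ on $\mathcal E$. In that case, when $\tau\le b$, coverage on $\mathcal E$ fails only if $L(\alpha')>\tau$. When $\tau>b$, it fails only if $L^\uparrow(\alpha')<\tau$. The total error is thus at most $9\varepsilon+\alpha'\le\alpha$, exactly or asymptotically according to the part of Theorem \ref{t:valid} used.

Under the additional conditions, $I=I_2$ with probability tending to one. Since $h=o(\zeta)$, both $\widehat b^\pm$ converge in probability to the limiting difference of reporter means. This lies strictly between the limiting Lee bounds, because $\rho_1^*>\rho_0^*$ and $Q_1^*$ is not constant. Theorem \ref{t:exp} now applies to each endpoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cy}]
Use the notation of the proof of Theorem \ref{t:exp}, with $\beta$ fixed. Define $\theta_L$ by $\tan\theta_L=(1-\rho^*)^{1/2}(q-\mu)/v_L$. Choose $k=\widehat k+O_P(\sqrt n)$ with $u_k\to x\sin\theta_L$ in probability. With probability tending to one, $k\le m_1$, and the table that selects the $k$ smallest treated outcomes passes the pretest.

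The slack in \eqref{e:dual} is at most $(n_1/k)\,|k/n_1-\hr|\,|\hQ_1(k/n_1)-\widehat q|=o_P(n^{-1/2})$. The variance estimator of \cite{cy} at this table is $\nu_k^2\{v_L^2+o_P(1)\}$. The calculation in \eqref{e:line} therefore shows that the studentized difference in means tends to
\[
x/\cos\theta_L-x\sin\theta_L\tan\theta_L=x\cos\theta_L .
\]
So both chi-square statistics tend to $x^2$.

For the randomization distribution at this table, apply (R2) to the count, and then to the outcomes given the count. The sample variances are consistent because fourth moments are bounded. The limits are $Z_1^2+Z_2^2$ and $Z_1^2+(Z_2)_+^2$ for the two statistics. In both cases the limiting $p$-value is at least $1-\Phi(x)+e^{-x^2/2}/2>\alpha$. The worst-case $p$-value is no smaller, so the test does not reject.
\end{proof}

\end{document}
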